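\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-Euclidean Erd\H{o}s--Ulam Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether a set with rational distances can be dense in the Euclidean plane, or whether sets in general position with integer distances can be arbitrarily large. We answer both questions negatively, without unproved hypotheses, in hyperbolic and spherical geometry of every curvature and every dimension $m\ge2$. In hyperbolic space, a set with rational distances either lies on a geodesic or has size bounded by a function of $m$ alone. On the sphere, the only additional large examples come from mutually orthogonal great circles. We prove corresponding bounds for all non-flat two-point homogeneous Riemannian manifolds, and we rule out dense sets with rational $L_p$ distances in the plane for every rational $p>1$ other than~$2$. In the opposite direction, we show that the Erd\H{o}s--Anning theorem fails for a strictly convex distance function on $\R^3$, answering a question of Eppstein.
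\end{abstract}

\section{Introduction}

Curvature usually complicates a question about distances, but it can simplify an arithmetic one. The distances among points of a Euclidean space satisfy polynomial equations. Asking for these distances to be rational leads to rational points on varieties of high dimension, about which little can be proved. In a hyperbolic or spherical space it is the \emph{exponentials} of the distances that satisfy polynomial equations. Rational distances then become elements of a multiplicative group of rank at most one, and equations in such groups are well understood. We use this difference to settle the non-Euclidean forms of the two main open problems on integer and rational distances.

Anning and Erd\H{o}s proved in 1945 that an infinite subset of the Euclidean plane with integer distances is collinear~\cite{AE,Erd}. Their theorem led to two questions. The \emph{Erd\H{o}s--Ulam problem} asks whether some dense subset of the plane has rational distances. \emph{Erd\H{o}s's general position problem} asks whether there are arbitrarily large sets with integer distances having no three points on a line and no four on a circle. Negative answers are known only conditionally: for the first under the Bombieri--Lang conjecture~\cite{Sha,Tao} or the $abc$ conjecture~\cite{Pas}, and for the second under Lang's conjecture~\cite{ABT}. Unconditionally, Solymosi and de Zeeuw~\cite{SZ} treated sets on algebraic curves, and Greenfeld, Iliopoulou, and Peluse~\cite{GIP} bounded the size of a set in general position by a power of the logarithm of its diameter.

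Eppstein extended the Erd\H{o}s--Anning theorem to strictly convex distance functions in the plane, to complete Riemannian surfaces of bounded genus, and to convex surfaces~\cite{Epp1}, and later to hyperbolic spaces of every dimension~$m$~\cite{Epp2}. In the last case he showed that $O(m(\delta+1)^m)$ points can have integer distances from the vertices of a simplex of diameter~$\delta$. All of these bounds grow with the diameter, so they give no information on rational distances. For one particular scale on the two-dimensional sphere, where distances are rational multiples of $\pi$, Kedlaya, Kolpakov, Poonen, and Rubinstein~\cite{KKPR} found a complete computer-assisted classification: a set either lies on a great circle and its poles, or has at most $30$ points.

No bound independent of the diameter can hold for all the spaces of~\cite{Epp1}. As shown there, perturbing the metric produces Riemannian spheres with arbitrarily large sets at integer distances, and strictly convex distance functions with dense sets at rational distances. The two problems are therefore questions about specific geometries. We prove the following results.

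\begin{quotation}
\noindent\textit{In $m$-dimensional hyperbolic space of any curvature, $m\ge2$, at most $C_m=\exp O(m^{10}\log m)$ points have rational distances from all vertices of a non-degenerate simplex. A set with rational distances lies on a geodesic or has at most $C_m$ points. On an $m$-dimensional sphere of any radius, all but $\exp O(m^{10}\log m)$ points of such a set lie on mutually orthogonal great circles. In dimension two and curvature $\pm1$, a set with rational distances that is not on a geodesic has exactly three points.} (Section~\ref{sec:constant})

\smallskip
\noindent\textit{In every non-flat two-point homogeneous Riemannian manifold, a set with rational distances can be covered by a number of geodesics and points bounded in terms of the dimension. If the manifold is not compact, the set lies on one geodesic or has bounded size.} (Section~\ref{sec:homogeneous})

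\smallskip
\noindent\textit{For rational $p>1$, $p\ne2$, every planar set with rational $L_p$ distances lies on an algebraic curve. On the other hand, some strictly convex distance function on $\R^3$ has an infinite set with integer distances and no four points coplanar.} (Section~\ref{sec:convex})
\end{quotation}

The first two results solve both problems in every two-point homogeneous Riemannian manifold of dimension at least two other than Euclidean space, where they remain open. The simplex bound has no Euclidean counterpart: the points at rational distances from the vertices of a Euclidean triangle with rational sides are dense~\cite{Alm}. The example in $\R^3$ answers the closing question of~\cite{Epp2}.

The arithmetic input for the first two results is the theorem of Evertse, Schlickewei, and Schmidt on unit equations~\cite{ESS}. The passage from trigonometric equations to equations in roots of unity is classical~\cite{CJ} and underlies~\cite{KKPR}; see also~\cite{SSZ} for an application to Euclidean distances. Unit equations can have infinite families of solutions, and here they must, because a geodesic contains infinite sets with rational distances. Our main geometric task is to prove that these families come only from geodesics.

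\section{Preliminaries: Rank and exponential sums}

The \emph{rank} of a set $S$ in a metric space $(X,d)$ is the dimension of the $\Q$-vector space spanned by its distances. A set with rational distances has rank at most one, and rank does not change when the metric is scaled. Thus a theorem about sets of bounded rank, proved for one normalization of the metric, applies to rational distances at every scale. Throughout, $V\subset\R$ is a $\Q$-vector space of dimension at most~$r$, where $r\ge1$. Geodesics are extended indefinitely in both directions.

The rank of an abelian group $\Gamma$ is $\dim_\Q(\Gamma\otimes\Q)$. We use the theorem of~\cite{ESS} with the bound of Amoroso and Viada.

\begin{lemma}[{\cite[Theorem 6.2]{AV}}]
\label{lem:ess}
Let $a_1,\dots,a_n\in\CC^*$, and let $\Gamma$ be a subgroup of $(\CC^*)^n$ of rank at most $\rho$. The equation $a_1z_1+\dots+a_nz_n=1$ has at most $(8n)^{4n^4(n+\rho+1)}$ solutions $z\in\Gamma$ for which no non-empty subsum of the left side vanishes.
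\end{lemma}

The bound does not depend on the coefficients, and for this reason our bounds will not depend on diameter or curvature. Vanishing subsums are handled by a standard decomposition, as in Laurent~\cite{Lau}. Put
\[
N(h,\rho)=(8h)^{5h^4(h+\rho)}.
\]

\begin{lemma}
\label{lem:classes}
Let $F(u)=\sum_k a_ke^{\ell_k(u)}$ have at most $h$ terms, with $a_k\in\CC^*$ and with $\ell_k\colon\R^q\to\CC$ real-linear. Let $W\subset\R^q$ be a $\Q$-vector space of dimension at most $\rho$. The zeros of $F$ in $W$ can be divided into at most $N(h,\rho)$ classes with the following property. For each class there is a partition of the terms into blocks such that, on that class,
\begin{itemize}
\item each block sums to zero (and so contains at least two terms), and
\item the ratio of any two terms in the same block is constant.
\end{itemize}
\end{lemma}

\begin{proof}
At each zero, choose a partition of the terms into minimal vanishing subsums. There are at most $h^h$ partitions. Dividing a block of $b$ terms by the negative of its first term gives an equation as in Lemma~\ref{lem:ess}, with $n=b-1$ and with no vanishing subsum. Its vector of unknowns lies in a homomorphic image of $W$, a group of rank at most $\rho$. Hence there are at most $(8h)^{4b^4(h+\rho)}$ possibilities for the ratios within this block. Classify the zeros by their partition and all of these ratios. The fourth powers of the block sizes sum to at most $h^4$, so there are at most $h^h(8h)^{4h^4(h+\rho)}\le N(h,\rho)$ classes.
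\end{proof}

To treat both signs of curvature together, we set $\kappa=1$ for negative curvature and $\kappa=\sqrt{-1}$ for positive curvature, and write
\[
c(s)=\tfrac12\bigl(e^{\kappa s}+e^{-\kappa s}\bigr),
\]
which is $\cosh s$ or $\cos s$ respectively.

\section{Hyperbolic and spherical spaces}
\label{sec:constant}

Let $X$ be $\HH^m$ or $\Sph^m$, with $m\ge2$. We view $\Sph^m$ as the set $\ip xx=1$ for the usual inner product on $\R^{m+1}$, and $\HH^m$ as the sheet $x_0>0$ of the set $\ip xx=1$ for the form $\ip xy=x_0y_0-x_1y_1-\dots-x_my_m$. In both cases
\[
\ip xy=c\bigl(d(x,y)\bigr),
\]
and the geodesics are the sections of $X$ by two-dimensional linear subspaces. A \emph{simplex} is a set of points $p_0,\dots,p_m\in X$ forming a basis of $\R^{m+1}$.

\subsection{Examples}

\begin{example}
\label{ex:rhombus}
The difference $\cosh 3\lambda-\cosh^2 2\lambda$ is positive for small $\lambda>0$ and negative for large $\lambda$, so it has a positive root $\lambda$. Take two perpendicular geodesics in $\HH^2$, their crossing point, and the four points on them at distance $2\lambda$ from it. By the hyperbolic Pythagorean theorem, all distances are $2\lambda$, $3\lambda$, or $4\lambda$. After scaling, these are five non-collinear points with integer distances in the plane of curvature $-\lambda^2$.
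\end{example}

\begin{example}
\label{ex:circles}
Take great circles of $\Sph^m$ in mutually orthogonal planes, and on each of them take the points whose angular coordinate belongs to $\pi\Q$. All distances belong to $\pi\Q$. Thus a set of rank one can be dense in $\lfloor(m+1)/2\rfloor$ great circles at once.
\end{example}

\begin{example}
\label{ex:roots}
The $2m(m+1)$ points $(\pm e_i\pm e_j)/\sqrt2$ of $\Sph^m$, $i<j$, have distances that are multiples of $\pi/6$, and at most six of them lie on any great circle.
\end{example}

\subsection{Lines of distance vectors}

Fix a simplex $p_0,\dots,p_m$. For $u\in\R^{m+1}$, let $x(u)$ be the unique vector satisfying $\ip{x(u)}{p_i}=c(u_i)$ for all $i$. With $(g^{ij})$ the inverse of the Gram matrix of the simplex, define
\[
F(u)=\ip{x(u)}{x(u)}-1=\sum_{i,j}g^{ij}c(u_i)c(u_j)-1.
\]
If $u$ is the \emph{distance vector} of a point $x\in X$, meaning that $u_i=d(x,p_i)$, then $x=x(u)$ and $F(u)=0$. Conversely, if $F(u)=0$ then $x(u)\in X$. (In the hyperbolic case $x(u)$ is on the correct sheet because $\ip{x(u)}{p_0}>0$.)

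\begin{definition}
A \emph{split circle} of a spherical simplex is a great circle that passes through two vertices and is orthogonal, as a subset of $\R^{m+1}$, to all the other vertices. A hyperbolic simplex has no split circles.
\end{definition}

The next lemma identifies the lines contained in the zero set of $F$. The reason that there are so few is that a distance which varies linearly must at some time become zero, forcing the moving point to pass through a vertex.

\begin{lemma}
\label{lem:lines}
Suppose that $F$ vanishes on an affine line $L\subset\R^{m+1}$. Then $X=\Sph^m$, and $\{x(u)\mid u\in L\}$ is a split circle.
\end{lemma}

\begin{proof}
Write $L=\{u+sk\mid s\in\R\}$ and $\gamma(s)=x(u+sk)\in X$, so that
\begin{equation}
\label{eq:motion}
\ip{\gamma(s)}{p_j}=c(u_j+sk_j)\qquad(0\le j\le m).
\end{equation}
If $k_j\ne0$, the right side equals $1$ at $s=-u_j/k_j$, so $\gamma$ passes through $p_j$. After renumbering the vertices and changing the parameter, we may assume that $u_0=0$ and $k_0=1=\max_j|k_j|$.

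Suppose first that $X=\HH^m$. Then $d(\gamma(s),p_j)=|u_j+sk_j|$, and by the triangle inequality this differs from $d(\gamma(s),p_0)=|s|$ by a bounded amount. Hence $|k_j|=1$ for every $j$. By~\eqref{eq:motion}, $\gamma(s)=a\cosh s+b\sinh s$ for two fixed vectors $a$ and $b$. But $\gamma$ passes through all $m+1\ge3$ vertices, which are linearly independent. This is a contradiction.

Now let $X=\Sph^m$. The case $j=0$ of~\eqref{eq:motion} gives $\gamma(0)=p_0$ and $\gamma(\pm\pi)=-p_0$. Therefore $\cos(u_j\pm\pi k_j)=-\cos u_j$ for each $j$. Adding and subtracting these two equations gives
\[
(1+\cos\pi k_j)\cos u_j=0,\qquad \sin\pi k_j\,\sin u_j=0.
\]
If $0<|k_j|<1$, these force $\cos u_j=\sin u_j=0$, which is impossible. If $k_j=0$, they force $\cos u_j=0$, so that $p_j$ is orthogonal to all of $\gamma$. In the remaining case $|k_j|=1$ and $p_j$ lies on $\gamma$. It follows from~\eqref{eq:motion} that $\gamma(s)=a\cos s+b\sin s$, so $\gamma$ is a great circle. At most two vertices lie in its plane and at most $m-1$ are orthogonal to it. Thus exactly two lie on it, and it is a split circle.
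\end{proof}

\subsection{Erd\H{o}s--Ulam theorems for hyperbolic and spherical spaces}

Define
\[
C(m,r)=3^{m+1}N\bigl(2(m+1)^2+1,\,(m+1)r\bigr)=\exp O\bigl(m^9(m+r)\log m\bigr).
\]
This is increasing in both arguments. The following theorem makes no assumption on the edge lengths of the simplex.

\begin{theorem}
\label{thm:simplex}
For any simplex in $\HH^m$ or $\Sph^m$, $m\ge2$, at most $C(m,r)$ points outside its split circles have all their distances to the vertices in $V$.
\end{theorem}

\begin{proof}
The function $F$ is a linear combination of the constant $1$, the functions $e^{\pm2\kappa u_i}$, and the functions $e^{\kappa(\pm u_i\pm u_j)}$ with $i<j$. It therefore has at most $2(m+1)^2+1$ terms. Apply Lemma~\ref{lem:classes} with $W=V^{m+1}$ to divide the distance vectors of the points in question into classes. In the spherical case, refine the classes by cutting $[0,\pi]^{m+1}$ into $3^{m+1}$ cubes of side $\pi/3$. There are at most $C(m,r)$ classes, and we claim that none contains two points.

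Suppose that two distinct points have distance vectors $u$ and $u'$ in the same class. Then $u\ne u'$. If two terms of a block have exponents $\ell$ and $\ell'$, then
\[
(\ell-\ell')(u'-u)\in2\pi\sqrt{-1}\,\mathbb{Z}.
\]
This number is real in the hyperbolic case, and has absolute value at most $4\pi/3$ in the spherical case. In either case it is zero. Consequently, for every real $s$, moving from $u$ to $u+s(u'-u)$ multiplies all terms of a block by a common factor. Every block still sums to zero, so $F$ vanishes on the whole line through $u$ and $u'$. By Lemma~\ref{lem:lines} both points lie on a split circle, contrary to assumption.
\end{proof}

\begin{theorem}
\label{thm:hyperbolic}
A set $S\subset\HH^m$ of rank at most $r$ lies on a geodesic or has at most $C(m,r)$ points.
\end{theorem}

\begin{proof}
If $S$ is not on a geodesic, it spans a hyperbolic subspace of dimension at least two and contains a simplex of that subspace. Apply Theorem~\ref{thm:simplex} to this simplex.
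\end{proof}

On the sphere, Example~\ref{ex:circles} is essentially the only way to build a large set.

\begin{theorem}
\label{thm:sphere}
Let $S\subset\Sph^m$ have rank at most $r$. There is a (possibly empty) family of great circles in mutually orthogonal planes that covers all but at most $C(m,r)+\binom{m+1}2C(2,r)$ points of $S$. The remaining points are orthogonal to all of these circles.
\end{theorem}

\begin{proof}
Call a great circle \emph{rich} if it contains more than $C(2,r)$ points of $S$. We take the family of all rich circles.

Let $\gamma$ be rich, and suppose that $y\in S$ is neither on $\gamma$ nor orthogonal to it. Only two points of $\gamma$ are orthogonal to $y$, so we can choose linearly independent $p,q\in S\cap\gamma$, neither orthogonal to $y$. Then $y,p,q$ form a simplex of the two-dimensional sphere that they span. It has no split circle, because none of its vertices is orthogonal to both of the others. Theorem~\ref{thm:simplex} gives $|S\cap\gamma|\le C(2,r)$, a contradiction. So every point of $S\setminus\gamma$ is orthogonal to $\gamma$. Any other rich circle contains two linearly independent points of $S\setminus\gamma$, and is therefore orthogonal to $\gamma$.

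It remains to count the points that are on no rich circle. If $S$ lies on a great circle there are at most $C(2,r)$. Otherwise, choose from $S$ a simplex of the sphere that $S$ spans. At most $C(m,r)$ points of $S$ lie outside its split circles. There are at most $\binom{m+1}2$ split circles, and each one that is not rich contributes at most $C(2,r)$ points.
\end{proof}

Taking $r=1$ in these two theorems solves the two problems of the introduction for these spaces.

\begin{corollary}
In an $m$-dimensional hyperbolic space or sphere of any curvature, $m\ge2$, every set with rational distances is nowhere dense. If no three of its points lie on a geodesic, its size is $\exp O(m^{10}\log m)$, independently of the curvature.
\end{corollary}

Rationality also fails in two quantitative senses. Both statements below are false in the Euclidean plane, where a circle can contain infinitely many points at rational distances~\cite{AE}.

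\begin{corollary}
Any $n$ points of $\HH^m$, not all on a geodesic, determine $\Omega_m(\log n)$ distances that are linearly independent over $\Q$. Among any $n$ points of a hyperbolic plane or two-dimensional sphere, no three on a geodesic, only $O(n^{5/3})$ pairs have rational distance, with an absolute implied constant.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:hyperbolic}, since $\log C(m,r)=O_m(r)$. For the second, any three of the points form a simplex whose split circles contain none of the other points. By Theorem~\ref{thm:simplex}, the graph of rational distances has no $K_{3,C(2,1)+1}$ subgraph. The bound follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.
\end{proof}

\subsection{An exact bound for algebraic curvature}

For the standard hyperbolic plane and the unit sphere, we can determine all sets with rational distances. Example~\ref{ex:rhombus} shows that some condition on the curvature is needed.

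\begin{theorem}
\label{thm:three}
In a hyperbolic plane or two-dimensional sphere whose curvature is an algebraic number, every set of four or more points with algebraic distances lies on a geodesic.
\end{theorem}

\begin{proof}
Scaling the curvature to $\pm1$ keeps the distances algebraic. On the sphere no two of the points are antipodal, since $\pi$ is transcendental. So any two of the points lie on a unique geodesic, and it is enough to consider four points $x_1,\dots,x_4$, with distances $d_{ij}$.

By the Lindemann--Weierstrass theorem~\cite[Theorem 1.4]{Bak}, the exponentials of distinct algebraic numbers are linearly independent over $\Q$. Therefore a finite sum $\sum_\beta a_\beta e^{\beta\lambda}$, with rational $a_\beta$ and algebraic $\beta$, vanishes identically in $\lambda$ if it vanishes at $\lambda=\kappa$. We distinguish two cases.

\begin{itemize}
\item Suppose that some triangle inequality is tight, say $d_{13}=d_{12}+d_{23}$. Then $x_1,x_2,x_3$ lie on a geodesic, and $x_2\sinh\kappa d_{13}=x_1\sinh\kappa d_{23}+x_3\sinh\kappa d_{12}$. Taking the product with $x_4$ shows that
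\[
\cosh\lambda d_{24}\,\sinh\lambda d_{13}
=\cosh\lambda d_{14}\,\sinh\lambda d_{23}+\cosh\lambda d_{34}\,\sinh\lambda d_{12}
\]
at $\lambda=\kappa$, and hence for all $\lambda$. Comparing growth as $\lambda\to+\infty$ gives $d_{24}+d_{13}=\max(d_{14}+d_{23},\,d_{34}+d_{12})$. Thus $d_{14}=d_{12}+d_{24}$ or $d_{34}=d_{23}+d_{24}$, and $x_4$ lies on the same geodesic.

\item Suppose that all triangle inequalities are strict. Put $c_{ij}=2\cosh\lambda d_{ij}$. Four vectors in $\R^3$ are dependent, so $\Delta(\lambda)=\det(c_{ij})$ vanishes at $\kappa$, and hence identically. Let $P=c_{12}c_{34}$, $Q=c_{13}c_{24}$, and $R=c_{14}c_{23}$. Expanding the determinant,
\[
\Delta=(P-Q)^2-2R(P+Q)+R^2+4\sum_{i<j<k}c_{ij}c_{jk}c_{ik}-4\sum_{i<j}c_{ij}^2+16.
\]
Number the points so that the sums $\alpha=d_{12}+d_{34}$, $\beta=d_{13}+d_{24}$, and $\gamma=d_{14}+d_{23}$ satisfy $\alpha\ge\beta\ge\gamma$. The number $\beta+\gamma$ is the length of a cycle through all four points, so it strictly exceeds each triangle perimeter and each $2d_{ij}$. As $\lambda\to+\infty$, therefore,
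\[
\Delta=(P-Q)^2-2R(P+Q)+R^2+o\bigl(e^{(\beta+\gamma)\lambda}\bigr).
\]
If $\alpha>\beta$ then $\Delta\sim e^{2\alpha\lambda}$. If $\alpha=\beta$ then
\[
P-Q=2\cosh\lambda(d_{12}-d_{34})-2\cosh\lambda(d_{13}-d_{24})=o(e^{\gamma\lambda}),
\]
because $|d_{12}-d_{34}|<\gamma$ and $|d_{13}-d_{24}|<\gamma$. Then $e^{-(\beta+\gamma)\lambda}\Delta$ tends to $-4$ if $\beta>\gamma$ and to $-3$ if $\beta=\gamma$. In each situation $\Delta$ is not identically zero, so this case cannot occur.\qedhere
\end{itemize}
\end{proof}

\section{Two-point homogeneous spaces}
\label{sec:homogeneous}

A connected Riemannian manifold is \emph{two-point homogeneous} if any pair of points can be taken by an isometry to any other pair at the same distance. By the classification of Wang and Tits~\cite{Wan,Tit}, the non-flat examples are the spheres, the real, complex, and quaternionic projective and hyperbolic spaces, and the octonionic projective and hyperbolic planes. Let $X$ be one of these, of real dimension $m\ge2$.

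We keep the unit radius for spheres. In the real, complex, and quaternionic projective and hyperbolic spaces, points are represented by unit vectors for a Hermitian form, and we scale the metric so that $c(d(x,y)/2)=|\ip xy|$; see~\cite[Chapter 3]{Bes} and~\cite[Chapter II.10]{BH}. Unit-speed geodesics have the form $a\cos(s/2)+b\sin(s/2)$ or $a\cosh(s/2)+b\sinh(s/2)$. Put
\[
f_y(x)=c\bigl(d(x,y)\bigr),
\]
which in these models equals $2|\ip xy|^2-1$. Substitution shows that for every point $y$ and every unit-speed geodesic $\gamma$ there are constants $A_+,A_-,A_0$ with
\begin{equation}
\label{eq:geodesic}
f_y(\gamma(s))=A_+e^{\kappa s}+A_-e^{-\kappa s}+A_0\qquad(s\in\R).
\end{equation}
This also holds on the sphere, with $A_0=0$. It holds in the octonionic planes, scaled in the same way, because a point and a geodesic there lie in a totally geodesic, isometrically embedded complex plane. (This is the $\mathrm{SU}(2,1)$ reduction~\cite[Chapter IX, \S3]{Hel} and its compact dual.) With these conventions every compact $X$ has diameter~$\pi$.

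\subsection{Finding many points on a geodesic}

In most of these spaces the functions $f_y$ do not give linear coordinates in which $X$ is a single quadric, so the line through two distance vectors need not describe a motion within $X$. We replace the interpolation argument by one that uses all pairs of points. Let $M=\binom{m+2}2$.

\begin{lemma}
\label{lem:dimension}
The functions $f_y$, $y\in X$, span a vector space of dimension at most $M$.
\end{lemma}

\begin{proof}
Consider finitely many points $y$, and choose $o\in X$ outside these points and their cut loci, so that each $f_y$ is smooth near $o$. Suppose that a linear combination of these functions vanishes at $o$ together with its derivatives of first and second order. By~\eqref{eq:geodesic} it vanishes along every geodesic through $o$, and hence everywhere. The vanishing at $o$ imposes only $M$ linear conditions.
\end{proof}

\begin{lemma}
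\label{lem:ramsey}
For every $t$ there is a number $R(m,r,t)$ such that every set $S\subset X$ of rank at most $r$, with at least $R(m,r,t)$ points, has $t$ points on a shortest curve.
\end{lemma}

\begin{proof}
We may assume that $S$ is finite, with distances in $V$. By Lemma~\ref{lem:dimension}, there are $p_1,\dots,p_M\in S$ such that each $y\in S$ has an expansion $f_y=\sum_j a_j(y)f_{p_j}$. Let $\Theta$ consist of the zero function and the $2M$ functions $\pm d(\cdot,p_j)$.

Fix $y$. For every $x\in S$, the vector $\bigl(d(x,y),d(x,p_1),\dots,d(x,p_M)\bigr)\in V^{M+1}$ is a zero of
\[
c(u_0)-\sum_{j=1}^M a_j(y)c(u_j).
\]
Lemma~\ref{lem:classes} divides these zeros into at most $N_1=N(2M+2,(M+1)r)$ classes. In each class the term $\frac12e^{\kappa u_0}$ shares a block with another term. So either $e^{\kappa u_0}$ is a constant multiple of some $e^{\pm\kappa u_j}$ with $j\ge1$, or $e^{2\kappa u_0}$ is constant and $e^{\kappa u_0}$ takes at most two values. Thus there are nonzero numbers $b_1(y),\dots,b_{2N_1}(y)$ such that every $x\in S$ satisfies
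\begin{equation}
\label{eq:color}
e^{\kappa d(x,y)}=e^{\kappa\theta(x)}\,b_k(y)
\end{equation}
for some $\theta\in\Theta$ and some $k$.

Order $S$ arbitrarily, and color each pair $x<y$ by a choice of $(\theta,k)$ satisfying~\eqref{eq:color}. There are at most $2N_1(2M+1)$ colors. By Ramsey's theorem, if $S$ is large enough in terms of $m$, $r$, and $t$, it has a subset $T$ of $t+M+2$ points whose pairs all have one color $(\theta,k)$. Consider the matrices indexed by $T\times T$ with entries
\[
G(x,y)=f_y(x),\qquad H(x,y)=\tfrac12\bigl(e^{\kappa\theta(x)}b_k(y)+e^{-\kappa\theta(x)}b_k(y)^{-1}\bigr).
\]
Their ranks are at most $M$ and $2$, and they agree whenever $x<y$. Hence $G-H$ is a triangular matrix of rank at most $M+2$, and it has at most $M+2$ nonzero diagonal entries.

We obtain $t$ points $x$ with $H(x,x)=G(x,x)=1$, that is, with $b_k(x)=e^{-\kappa\theta(x)}$. Any two of them satisfy $c(d(x,y))=c(\theta(x)-\theta(y))$. In the compact case both $d(x,y)$ and $|\theta(x)-\theta(y)|$ are at most $\pi$, so in all cases
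\[
d(x,y)=|\theta(x)-\theta(y)|.
\]
Join these points by shortest curves, in order of increasing $\theta$. The length of the resulting curve equals the distance between its endpoints.
\end{proof}

\begin{lemma}
\label{lem:rich}
Let $S\subset X$ have rank at most $r$, and suppose that $t=4N(5,2r)+1$ of its points lie on a shortest curve, part of a geodesic $\gamma$. Then each $y\in S$ either lies on $\gamma$ or has the same distance to all points of $\gamma$.
\end{lemma}

\begin{proof}
Let the distances of $S$ lie in $V$, and measure arc length $s$ from the first of the $t$ points. These points have distinct values of $z=e^{\kappa s}$. By~\eqref{eq:geodesic}, each gives a solution $(u,s)\in V^2$, with $u=d(y,\gamma(s))$, of
\[
c(u)=A_+z+A_-z^{-1}+A_0.
\]
This equation has at most five terms. As in the preceding proof, Lemma~\ref{lem:classes} divides its solutions into at most $2N(5,2r)$ sets, on each of which $e^{\kappa u}=bz^\varepsilon$ for fixed $b$ and fixed $\varepsilon\in\{0,\pm1\}$. Three of our points fall into the same set. For this set $b=e^{\kappa\beta}$ with $\beta$ real, and
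\[
\tfrac12(bz^\varepsilon+b^{-1}z^{-\varepsilon})=A_+z+A_-z^{-1}+A_0
\]
holds for three values of $z$, hence identically. So $f_y(\gamma(s))=c(\beta+\varepsilon s)$ for all $s$. If $\varepsilon=0$, the distance from $y$ to $\gamma(s)$ is constant. Otherwise it is zero at $s=-\varepsilon\beta$.
\end{proof}

\subsection{Erd\H{o}s--Ulam theorems for two-point homogeneous spaces}

\begin{theorem}
\label{thm:homogeneous}
There is a number $R=R(m,r)$ with the following property. Let $S$ have rank at most $r$ in a non-flat two-point homogeneous space $X$ of dimension $m$. If $X$ is not compact, then $S$ lies on a geodesic or $|S|<R$. If $X$ is compact, then $S$ can be covered by at most $\binom{m+2}2$ closed geodesics and fewer than $R$ further points.
\end{theorem}

\begin{proof}
Take $t$ from Lemma~\ref{lem:rich} and $R=R(m,r,t)$ from Lemma~\ref{lem:ramsey}. In a non-compact $X$, the distance from a point to $\gamma(s)$ is unbounded along any geodesic $\gamma$. So if $|S|\ge R$, the two lemmas place all of $S$ on one geodesic.

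In a compact $X$ all geodesics are closed. Choose geodesics $\gamma_1,\gamma_2,\dots$ as follows. As long as at least $R$ points of $S$ lie outside $\gamma_1,\dots,\gamma_{j-1}$, find $t$ of these points on a shortest curve, let $\gamma_j$ be its geodesic, and let $x_j$ and $x_j'$ be two of these $t$ points. By Lemma~\ref{lem:rich}, the function $f_{x_i}-f_{x_i'}$ vanishes at $x_j$ for every $j>i$. It does not vanish at $x_i$. These functions are therefore linearly independent, and by Lemma~\ref{lem:dimension} the process stops after at most $M$ steps.
\end{proof}

In particular, sets with rational distances and no three points on a geodesic have size bounded in terms of $m$. The Erd\H{o}s--Ulam conclusion is local, so it also applies to every hyperbolic surface and every hyperbolic manifold of higher dimension.

\begin{corollary}
In a connected Riemannian manifold that is locally isometric to a non-flat two-point homogeneous space, every set of finite rank is nowhere dense.
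\end{corollary}

\begin{proof}
A sufficiently small ball has the same distances as a ball in the model space. By Theorem~\ref{thm:homogeneous}, the part of the set in this ball corresponds to a subset of finitely many geodesics and points, whose union is closed and has empty interior.
\end{proof}

\section{Convex distance functions}
\label{sec:convex}

A convex distance function is the metric $d(x,y)=\|x-y\|$ of a norm. It is \emph{strictly convex} if the unit sphere of the norm contains no line segment. Unit equations no longer apply here. When the unit circle of a planar norm is algebraic, however, its own arithmetic can take their place.

\subsection{An Erd\H{o}s--Ulam theorem for algebraic distance functions}

We use the following form of Faltings's theorem~\cite{Fal,McQ}: \emph{if $J$ is an abelian variety over a finitely generated field $K\subset\CC$, then the Zariski closure of any subset of $J(K)$ is a finite union of translates of abelian subvarieties.} The case of curves was applied to Euclidean rational distances in~\cite{SZ}.

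\begin{theorem}
\label{thm:algebraic}
Suppose that the unit circle of a norm on $\R^2$ lies in a complex algebraic curve $Z$, all of whose irreducible components have positive geometric genus. Then every set with rational distances for this norm lies on an algebraic curve.
\end{theorem}

\begin{proof}
Suppose for a contradiction that such a set $S$ is Zariski dense in $\CC^2$. Let $\Phi(v,w)$ be the homogenized equation of $Z$, so that $\Phi(v,\|v\|)=0$ for all $v\in\R^2$. No irreducible factor of $\Phi$ is linear, and so each involves $w$.

We first show that the coordinates of $S$ lie in a finitely generated field. Let $E(x,x',p)$ be the resultant with respect to $w$ of $\Phi(x-p,w)$ and $\Phi(x'-p,w)$. For fixed $x\ne x'$ in $\CC^2$, these two polynomials in $(p,w)$ define cones with different apexes. They have no common factor, since an irreducible cone in $\CC^3$ with two apexes is a plane. Hence $E(x,x',\cdot)$ is a nonzero polynomial, and it does not vanish on all of $S$. In other words, the equations $E(x,x',p)=0$ for $p\in S$ imply $x=x'$. By the Hilbert basis theorem, the equations with $p$ in some finite set $P\subset S$ already imply this.

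Let $K$ be generated by the coordinates of $P$ and the coefficients of $\Phi$ and its irreducible factors. Let $\sigma$ be an automorphism of $\CC$ fixing $K$, and let $x\in S$. For each $p\in P$, the rational number $d(x,p)$ is a common root of $\Phi(x-p,\cdot)$ and $\Phi(\sigma x-p,\cdot)$. Therefore $\sigma x=x$. As this holds for every $\sigma$, we have $S\subset K^2$.

Now fix distinct $p_1,p_2,p_3\in S$. Each other $x\in S$ gives three points
\[
z_i(x)=\frac{x-p_i}{d(x,p_i)}\in Z(K).
\]
The points $x$ for which some $z_i(x)$ is singular on $Z$ lie on finitely many lines. So there is a Zariski dense subset $S'\subset S$ on which each $z_i(x)$ is a smooth point of a fixed component. Let $Z_i$ be the smooth projective model of that component, embedded in its Jacobian $J_i$ using one of these $K$-points. Let $Y\subset Z_1\times Z_2\times Z_3$ be the Zariski closure of the triples $(z_1(x),z_2(x),z_3(x))$, $x\in S'$.

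Taking the direction of a vector defines a non-constant map $Z_i\to\PP^1$. The product of these three maps is a finite map $\psi$ to $(\PP^1)^3$. The image $\psi(Y)$ is the irreducible surface $\Sigma$ obtained as the closure of
\[
\bigl\{([x-p_1],[x-p_2],[x-p_3])\bigm| x\in\CC^2\setminus\{p_1,p_2,p_3\}\bigr\}.
\]
By Faltings's theorem, $Y$ contains a translate $Y_0$ of an abelian subvariety $B\subset J_1\times J_2\times J_3$ with $\psi(Y_0)=\Sigma$. Because $\psi$ is finite, $\dim B=2$.

Letting $x$ approach $p_1$ from all directions shows that $\Sigma$ contains a curve $\PP^1\times\{a\}\times\{b\}$. Its preimage in $Y_0$ is closed and infinite, and lies in the product of $Z_1$ with a finite set. Hence $Y_0$ contains a curve $Z_1\times\{a'\}\times\{b'\}$. Differences of points of $Z_1$ generate $J_1$, so $B$ contains the factor $J_1$. By symmetry it contains $J_2$ and $J_3$. Each factor has positive dimension, giving $\dim B\ge3$, a contradiction.
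\end{proof}

\begin{corollary}
For rational $p>1$, $p\ne2$, every planar set with rational $L_p$ distances lies on an algebraic curve, and is therefore nowhere dense.
\end{corollary}

\begin{proof}
Write $p=a/b$ in lowest terms, so that $a\ge3$. The unit circle lies in the images of the Fermat curve $s^a+t^a=1$ under the four maps $(s,t)\mapsto(\pm s^b,\pm t^b)$. Two points with the same image under one map have the form $(s,t)$ and $(\zeta s,\xi t)$, with $\zeta^b=\xi^b=1$ and $\zeta^as^a+\xi^at^a=1$. For all but finitely many $(s,t)$ this forces $\zeta^a=\xi^a=1$, and so $\zeta=\xi=1$. Each map is thus birational onto its image, which has genus $(a-1)(a-2)/2>0$.
\end{proof}

\subsection{Failure of the Erd\H{o}s--Anning theorem in three dimensions}

In the plane, strict convexity is enough for the Erd\H{o}s--Anning theorem~\cite{Epp1}. In higher dimensions, a version for smooth and positively curved unit spheres appears in work of Iosevich and Rudnev~\cite{IR}. We show that strict convexity alone does not suffice.

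Let $s_j=4^j$ and $x_j=(t_j,s_j,s_j^2)$ for $j\ge1$, where $t_1=1$ and the $t_j$ are integers with $t_j\ge10s_j^4t_{j-1}$. The last two coordinates lie on a parabola, so we may choose each $t_j$ to keep $x_j$ off all planes through three earlier points. For $k<l$ we have
\begin{equation}
\label{eq:growth}
t_l-t_k\ge9s_l^4t_{l-1}.
\end{equation}
Our intended distances and unit vectors are
\[
d_{kl}=t_l-t_k+1,\qquad v_{kl}=(x_l-x_k)/d_{kl}.
\]
By~\eqref{eq:growth}, $v_{kl}\to(1,0,0)$ as $l\to\infty$, uniformly in $k$. Since $|x_l-x_k|^2\le(t_l-t_k)^2+2s_l^4\le d_{kl}^2$, the Euclidean lengths satisfy $\frac12\le|v_{kl}|\le1$. For $i<j$, define the linear function
\[
\varphi_{ij}(t,y,z)=t-\frac{t}{t_j-t_i}+\frac{2(z-2s_iy)}{(s_j-s_i)^2}.
\]

\begin{lemma}
\label{lem:support}
For each $i<j$, we have $\varphi_{ij}(v_{ij})=1$ and $\sup_{(k,l)\ne(i,j)}|\varphi_{ij}(v_{kl})|<1$.
\end{lemma}

\begin{proof}
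We have $\varphi_{ij}(x_l-x_k)=t_l-t_k+\eta$, where
\[
\eta=-\frac{t_l-t_k}{t_j-t_i}+2\,\frac{(s_l-s_i)^2-(s_k-s_i)^2}{(s_j-s_i)^2}.
\]
If $(k,l)=(i,j)$ then $\eta=1$. In all other cases $\eta<1$:
\begin{itemize}
\item If $l<j$, then $|s_l-s_i|\le s_j/4$ and $s_j-s_i\ge3s_j/4$, so $\eta\le2/9$.
\item If $l=j$ and $k\ne i$, then by~\eqref{eq:growth}
\[
\eta=1+\frac{t_k-t_i}{t_j-t_i}-\frac{2(s_k-s_i)^2}{(s_j-s_i)^2}\le1+\frac1{9s_j^4}-\frac2{s_j^2}<1.
\]
\item If $l>j$, then $t_j-t_i<t_{l-1}$, and~\eqref{eq:growth} gives $\eta\le-9s_l^4+2s_l^2<0$.
\end{itemize}
In the other direction,
\[
\varphi_{ij}(x_l-x_k)\ge-\frac{2(s_k-s_i)^2}{(s_j-s_i)^2}\ge-\max\bigl(\tfrac29,\,2s_k^2\bigr)>-d_{kl}.
\]
So $|\varphi_{ij}(v_{kl})|<1$ for each $(k,l)\ne(i,j)$. These values converge to $1-1/(t_j-t_i)<1$ as $l\to\infty$, uniformly in $k$, and hence their supremum is less than $1$.
\end{proof}

\begin{theorem}
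\label{thm:counterexample}
There is a strictly convex distance function on $\R^3$ for which an infinite set, with no four points coplanar, has integer distances.
\end{theorem}

\begin{proof}
Consider the positive definite quadratic forms $Q_0(v)=|v|^2$ and
\[
Q_{ij}(v)=(1-\varepsilon_{ij})\,\varphi_{ij}(v)^2+\varepsilon_{ij}\,\frac{|v|^2}{|v_{ij}|^2}\qquad(i<j).
\]
We have $Q_{ij}(v_{ij})=1$. By Lemma~\ref{lem:support}, we can choose $\varepsilon_{ij}\in(0,1/j)$ so small that $Q_{ij}(v_{kl})\le1$ for all $k<l$. Also $Q_0(v_{kl})\le1$.

Fix $v=(t,y,z)$. As $j\to\infty$, the values $Q_{ij}(v)$ converge, uniformly in $i<j$, to $t^2\le Q_0(v)$. Therefore the maximum
\[
\|v\|=\max\Bigl(\bigl\{Q_0(v)^{1/2}\bigr\}\cup\bigl\{Q_{ij}(v)^{1/2}\bigm| i<j\bigr\}\Bigr)
\]
is attained at every $v$, and it defines a norm. If $a\ne b$ are unit vectors for this norm, and $Q$ attains the maximum at their midpoint, then
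\[
\Bigl\|\frac{a+b}2\Bigr\|^2=Q\Bigl(\frac{a+b}2\Bigr)<\frac{Q(a)+Q(b)}2\le1.
\]
So the norm is strictly convex. Finally $\|v_{kl}\|=1$, so $\|x_l-x_k\|$ is the integer $d_{kl}$ for all $k<l$.
\end{proof}

The norm $(\|v\|^2+|w|^2)^{1/2}$ on $\R^3\times\R^{m-3}$ gives a strictly convex counterexample in every dimension $m\ge3$.

\section{Discussion}

Among two-point homogeneous Riemannian manifolds of dimension at least two, the Erd\H{o}s--Ulam problem and the general position problem now remain open only for Euclidean space. Our bounds are uniform as the curvature tends to zero, but they do not pass to the limit. A Euclidean set with rational distances need not deform to such a set at nonzero curvature, and the infinite sets with rational distances on Euclidean circles show that the limiting form of Theorem~\ref{thm:hyperbolic} is false. Theorem~\ref{thm:algebraic} misses the Euclidean plane because its unit circle has genus zero.

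The constants inherited from Lemma~\ref{lem:ess} are presumably far too large. What is the largest non-collinear set with integer distances in a hyperbolic plane, when the curvature may be chosen freely? Example~\ref{ex:rhombus} has five points. Can the bounds of Theorems~\ref{thm:hyperbolic} and~\ref{thm:sphere}, for rank one, be made polynomial in the dimension? By Example~\ref{ex:roots}, the spherical bound must be at least quadratic. Finally, we do not know whether Theorem~\ref{thm:three} extends to higher dimensions, so that for algebraic curvature every set with rational distances is either on a geodesic or linearly independent.

\end{document}
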